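# Fundamental groups and point spectrum

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let Γ be any finitely presented group. We build a closed, real-analytic Riemannian 6-manifold (Σ, g) such that: (1) π₁(Σ) = Γ; (2) Σ is the product of a 4-manifold and S²; and (3) the Laplacian on functions of the universal cover has a square-integrable eigenfunction. Thus no hypothesis on the fundamental group alone excludes point spectrum. Moreover, every closed manifold acquires a real-analytic metric with property (3) after multiplication by one or two spheres.

## 1. Introduction

Thomas proved that a periodic Schrödinger operator on Euclidean space has no eigenvalues [T]; see [K] for later work. Donnelly and Garofalo exclude eigenvalues on certain curved spaces under geometric hypotheses [DG]. In the other direction, Kobayashi, Ono and Sunada found eigenvalues on abelian coverings of closed manifolds, using magnetic Landau levels on circle bundles [KOS].

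This raises a realization problem: which groups, and which closed manifolds, allow an eigenvalue on the universal cover? For Hölder coefficients, eigenvalues can have a purely local cause, since Filonov constructed a compactly supported eigenfunction [F]. For smooth metrics, unique continuation rules this out. The usual lowest-Landau-level construction relies on holomorphic sections over a Kähler base, and so does not apply to an arbitrary group. I know of no earlier result covering all groups.

Here the problem is solved completely for groups, and up to sphere factors for manifolds.

All manifolds are connected, and Δ ≥ 0 denotes the Laplacian on functions. For a regular covering with deck group G, write dim_G for the von Neumann dimension. When G is finite, this is the ordinary dimension divided by |G|. Call λ a *persistent eigenvalue* of a closed Riemannian manifold if λ is an L² eigenvalue of Δ on every regular covering, including the universal one.

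**Theorem 1.1.** *Let Γ be a finitely presented group and ν a positive integer. There are a closed 4-manifold B and a real-analytic Riemannian manifold (Σ, g) such that*

1. *π₁(Σ) ≅ Γ;*
2. *Σ is diffeomorphic to B × S²;*
3. *1 is a persistent eigenvalue of (Σ, g); and*
4. *on every regular covering, dim_G ker_{L²}(Δ − 1) ≥ ν.*

The base can also be prescribed, at the cost of a larger fibre.

**Theorem 1.2.** *Let B be a closed manifold of positive dimension and let N be sufficiently large. If dim B is even, then B × S^N has a real-analytic metric for which 1 is a persistent eigenvalue. If dim B is odd, the same holds for B × S³ × S^N.*

Both results rest on a transfer from elliptic systems to functions. Let E be a real Euclidean vector bundle over a Riemannian manifold. An operator on E is of *Laplace type* if it has the form P = ∇\*∇ + Q, where ∇ is a metric connection and Q is a symmetric endomorphism field. Write S(E) for the unit sphere bundle. A tilde denotes a lift to a covering.

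**Theorem 1.3.** *Let P be a real-analytic operator of Laplace type on a real-analytic Euclidean bundle E of rank r ≥ 3, over a closed real-analytic Riemannian manifold B of positive dimension. Then S(E) has a real-analytic metric g with the following property. For every regular covering B̃ → B there is a bounded, injective, equivariant linear map*

$$\ker_{L^2}\tilde P\longrightarrow \ker_{L^2}(\Delta_{\tilde g}-1)\subset L^2(S(\tilde E)).$$

*Remarks.* (1) The stronger question, whether every closed manifold of dimension at least three has such a metric without extra factors, is not settled here. The sphere fibre is essential to the proof, and none of the examples is aspherical.

(2) On a finite regular covering of degree k, the eigenvalue in Theorem 1.1 has multiplicity at least νk. A Riemannian product with the unit 2-sphere has the infinitely many persistent eigenvalues 1 + ℓ(ℓ+1), ℓ ≥ 0.

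(3) It is classical that connection metrics turn Bochner Laplacians ∇\*∇ into pieces of a scalar Laplacian [BB, KOS]. Twisted metrics on a topologically trivial S²-bundle appear in Butler's work on geodesic flows [Bu]. The additional step here is to let the shape of the fibre vary so that it reproduces an arbitrary matrix potential Q. This makes Atiyah's L² index theorem available for scalar Laplacians.

## 2. The topology of Σ

Let B be a closed oriented Riemannian 4-manifold, with Euler characteristic χ and signature σ. Its bundle Λ⁺ of self-dual 2-forms has rank 3. The manifold in Theorem 1.1 will be Σ = S(Λ⁺).

**Lemma 2.1.** *Let Γ be finitely presented. For every sufficiently large integer a, there is a closed oriented 4-manifold B such that π₁(B) ≅ Γ, the bundle Λ⁺ is trivial, and (χ + σ)/2 = 4a.*

*Proof.* Take a presentation with k generators and l relators. In the connected sum of k copies of S¹ × S³, represent the relators by disjoint embedded circles. Fix a spin structure, and do surgery on each circle with the framing for which that structure extends. The result is a spin manifold B₀ with

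$$\pi_1(B_0)=\Gamma,\qquad \sigma(B_0)=0,\qquad \chi_0:=\chi(B_0)=2-2k+2l.$$

Choose a ≥ 1 so large that the integer b = a − χ₀/2 is nonnegative. Let B be the connected sum of B₀, a copies of the K3 surface, and b copies of S² × S². Then B is spin, π₁(B) = Γ, and

$$\chi=\chi_0+22a+2b=24a,\qquad \sigma=-16a.$$

Hence (χ + σ)/2 = 4a and 2χ + 3σ = 0.

Because B is spin, Λ⁺ is the adjoint bundle of the SU(2)-bundle S⁺ of positive spinors. The standard characteristic class identities give

$$-4c_2(S^+)[B]=p_1(\Lambda^+)[B]=2\chi+3\sigma=0.$$

The group SU(2) is 2-connected, so the only obstruction to trivializing S⁺ is c₂(S⁺) ∈ H⁴(B; ℤ) = ℤ. Thus S⁺ and Λ⁺ are trivial. ∎

## 3. The metrics

Sections 3.1–3.3 prove Theorem 1.3. We first realize P, shifted by a constant, inside a weighted Laplacian on Σ = S(E). A conformal change then removes the weight.

### 3.1. The fibre

Let A be a positive definite symmetric endomorphism of ℝʳ. At ξ ∈ S^{r−1}, identify cotangent vectors with vectors p ⊥ ξ, and set

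$$v_A(p)=\langle A\xi,\xi\rangle\,|p|^2+\langle Ap,p\rangle .$$

This is a positive definite cometric. Let L_A be the operator associated with the quadratic form ∫ v_A(df) and the **round** measure. For s ∈ ℝʳ put f_s(ξ) = ⟨s, ξ⟩.

**Lemma 3.1.** *We have L_A f_s = f_{Ts}, where T = (r − 2)A + (tr A)I.*

*Proof.* Choose orthonormal coordinates in which A = diag(a₁, …, a_r). Since |ξ| = 1 and ⟨ξ, p⟩ = 0,

$$\sum_{i<j}(a_i+a_j)(\xi_ip_j-\xi_jp_i)^2=\sum_i a_i\bigl(\xi_i^2|p|^2+p_i^2\bigr)=v_A(p).$$

The rotation fields X_{ij} = ξ_i∂_j − ξ_j∂_i preserve the round measure. Consequently

$$L_A=-\sum_{i<j}(a_i+a_j)X_{ij}^2 .$$

Now −X_{ij}²ξ_k equals ξ_k if k ∈ {i, j}, and vanishes otherwise. Therefore

$$L_A\xi_k=\sum_{j\ne k}(a_k+a_j)\,\xi_k=\bigl((r-2)a_k+\operatorname{tr}A\bigr)\xi_k. \qquad ∎$$

Since r ≥ 3, the map A ↦ T is invertible on symmetric endomorphisms. Its inverse is

$$A=\frac1{r-2}\Bigl(T-\frac{\operatorname{tr}T}{2r-2}\,I\Bigr). \tag{3.1}$$

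### 3.2. A weighted Laplacian on S(E)

Let h be the metric on B and let P = ∇\*∇ + Q. For a constant c > 0, define an endomorphism field A by (3.1) with T = Q + cI. Then A − cI/(2r − 2) is independent of c. As B is compact, we can fix c so large that A is positive definite everywhere.

The connection splits TΣ into horizontal and vertical subbundles. Write p = p_H + p_V for the dual splitting, and define a real-analytic metric g₀ by

$$|p|_{g_0}^2=|p_H|_h^2+v_A(p_V).$$

Let μ be the measure obtained from dvol_h and the round measures on the fibres. Thus dμ = ρ dvol_{g₀} for a positive real-analytic function ρ. Put

$$L=-\operatorname{div}_\mu\operatorname{grad}_{g_0}.$$

For a section s of E, define a function on Σ by f_s(ξ) = ⟨s(b), ξ⟩, where ξ ∈ S(E_b).

**Lemma 3.2.** *For every smooth local section s, we have L f_s = f_{(P+c)s}.*

*Proof.* Write L = L_H + L_V according to the two terms of the cometric. On each fibre, L_V is the operator of Lemma 3.1. Hence L_V f_s = f_{(Q+c)s}.

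Let e_α be a local orthonormal frame on B, with horizontal lifts ê_α. Since ∇ is metric,

$$\hat e_\alpha f_s=f_{\nabla_{e_\alpha}s}.$$

Parallel transport preserves the round fibre measures, so div_μ ê_α = div_h e_α. It follows that

$$L_H=-\sum_\alpha\bigl(\hat e_\alpha^{\,2}+(\operatorname{div}_he_\alpha)\,\hat e_\alpha\bigr).$$

The same expression with ∇_{e_α} in place of ê_α is ∇\*∇. Thus L_H f_s = f_{∇\*∇s}, and adding the two parts proves the lemma. ∎

### 3.3. Removing the weight

Let m = dim Σ ≥ 3.

**Lemma 3.3.** *There are a positive real-analytic function ψ and a real-analytic metric g on Σ such that every local solution of Lf = cf satisfies Δ_g(f/ψ) = f/ψ.*

*Proof.* Consider the equation

$$L\psi-c\psi+\rho^{2/(m-2)}\psi^{(m+2)/(m-2)}=0. \tag{3.2}$$

We solve it as in the negative case of the prescribed scalar curvature problem [KW]. Since L1 = 0 and c > 0, a sufficiently small positive constant is a subsolution, and a sufficiently large constant is a supersolution. The method of sub- and supersolutions gives a smooth solution ψ between these constants. The equation is elliptic, and it is analytic in the range ψ > 0. Hence ψ is real-analytic [M].

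Define κ > 0 and g by

$$\kappa^{m-2}=\rho\psi^2,\qquad g=\kappa^2g_0 .$$

Multiplying (3.2) by ρψ gives

$$\rho\psi\,(c\psi-L\psi)=(\rho\psi^2)^{m/(m-2)}=\kappa^m. \tag{3.3}$$

Suppose that Lf = cf, and put w = f/ψ. With gradients taken in g₀,

$$
\begin{aligned}
\Delta_gw&=-\kappa^{-m}\operatorname{div}_{g_0}\bigl(\kappa^{m-2}\operatorname{grad}w\bigr)\\
&=-\kappa^{-m}\rho\,\operatorname{div}_\mu\bigl(\psi\operatorname{grad}f-f\operatorname{grad}\psi\bigr)\\
&=\kappa^{-m}\rho\,(\psi Lf-fL\psi)\\
&=\kappa^{-m}\rho\psi\,(c\psi-L\psi)\,w .
\end{aligned}
$$

By (3.3), this equals w. ∎

*Proof of Theorem 1.3.* Take g and ψ from Lemma 3.3. They do not depend on the covering. Let s be an L² solution of P̃s = 0 on B̃. It is smooth by elliptic regularity. The identities in Lemmas 3.2 and 3.3 are local, so they lift to the covering and give

$$\Delta_{\tilde g}\bigl(f_s/\tilde\psi\bigr)=f_s/\tilde\psi .$$

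Integration over the fibres yields

$$\int_{S(\tilde E)}f_s^2\,d\tilde\mu=\frac{\operatorname{vol}(S^{r-1})}{r}\int_{\tilde B}|s|^2\,d\mathrm{vol}_{\tilde h}.$$

Both ψ and dvol_g/dμ are bounded above and below by positive constants, since Σ is compact. The L² norms of s and f_s/ψ̃ are therefore comparable. So s ↦ f_s/ψ̃ is bounded and injective, and it commutes with deck transformations.

The metric g̃ is complete, so its Laplacian is essentially self-adjoint. These L² solutions therefore belong to its self-adjoint domain. ∎

### 3.4. The eigenfunctions

We use the following theorem.

**Atiyah's L² index theorem [A].** *Let D be an elliptic differential operator on a closed manifold, and let D̃ be its lift to a regular covering with deck group G. Then*

$$\dim_G\ker_{L^2}\tilde D-\dim_G\ker_{L^2}\tilde D^*=\operatorname{ind}D.$$

Real operators are complexified when taking these dimensions.

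*Proof of Theorem 1.1.* Choose B by Lemma 2.1 with 4a − 1 ≥ ν. Give B a real-analytic structure and a real-analytic metric, and put Σ = S(Λ⁺). Parts 1 and 2 follow from the lemma.

Let P be the Hodge Laplacian on self-dual 2-forms. By the Weitzenböck formula,

$$P=\nabla^*\nabla-2W^++\tfrac13\operatorname{scal},$$

where W⁺ is the self-dual Weyl curvature. Thus P is a real-analytic operator of Laplace type on a bundle of rank 3. Equip Σ with the metric of Theorem 1.3.

Consider

$$D:\Omega^0\oplus\Omega^+\to\Omega^1,\qquad D(\phi,\omega)=d\phi+d^*\omega .$$

This is the elliptic operator associated with the self-duality complex [AHS]. Its kernel consists of the constants and the harmonic self-dual forms, and its cokernel consists of the harmonic 1-forms. Hence

$$\operatorname{ind}D=1+b^+-b_1=\tfrac12(\chi+\sigma)=4a .$$

By Atiyah's theorem, dim_G ker_{L²} D̃ ≥ 4a on every regular covering B̃.

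Let (φ, ω) belong to this kernel. Applying d\* gives Δφ = 0. An L² harmonic function on a complete connected manifold is constant, so d\*ω = 0. Self-duality then gives dω = 0, and thus P̃ω = 0. The square-integrable constants have G-dimension at most 1. Therefore

$$\dim_G\ker_{L^2}\tilde P\ \ge\ 4a-1\ \ge\ \nu .$$

Since S² is simply connected, every regular covering of Σ is pulled back from one of B. The target of a bounded equivariant injection has von Neumann dimension at least that of its source. Theorem 1.3 therefore gives part 4, and part 3 follows. ∎

## 4. Arbitrary bases

Give B a real-analytic structure and metric. Every smooth vector bundle over B is isomorphic to a real-analytic bundle with a real-analytic metric and compatible connection. To obtain one, approximate a classifying map by a real-analytic map and pull back the tautological bundle of the Grassmannian. We make such choices throughout.

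**Lemma 4.1.** *Let B be closed, of dimension 2n > 0. There is a real-analytic first-order elliptic operator D on B such that ind D > 0 and D\*D is of Laplace type.*

*Proof.* First suppose that B is oriented. Let D_W be the signature operator twisted by a Hermitian bundle W. By the Weitzenböck formula, both D_W\*D_W and D_W D_W\* are of Laplace type. The twisted signature theorem [LM, Chapter III, §13] states that

$$\operatorname{ind}D_W=\sum_j2^j\bigl\langle\operatorname{ch}_j(W)\,\mathcal L(B),[B]\bigr\rangle,$$

where 𝓛 is the total Hirzebruch class.

Choose a complex bundle on S^{2n} whose top Chern character evaluates to 1. Let W be its pullback by a degree-one map B → S^{2n}. If D₁ denotes the untwisted signature operator, then

$$\operatorname{ind}D_W=(\operatorname{rank}W)\operatorname{ind}D_1+2^n .$$

At least one of D_W and D₁ therefore has nonzero index. Take D to be that operator or its adjoint, whichever has positive index.

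If B is not orientable, make the construction on its orientation double cover, with the lifted metric. Push the bundles and the operator down to B by taking direct sums over the two sheets. The spaces of sections are unchanged, so the index is unchanged. Locally D\*D is a direct sum of operators of Laplace type, and hence is of Laplace type. ∎

*Proof of Theorem 1.2.* If dim B is odd, replace B by B × S³. We may thus assume that the dimension is even.

Take D from Lemma 4.1, and regard its source bundle E₀ as a real Euclidean bundle. By Atiyah's theorem, D̃\*D̃ has nonzero L² kernel on every regular covering of B.

For every sufficiently large N ≥ 2, there is a bundle E₁ such that E = E₀ ⊕ E₁ is smoothly trivial of rank N + 1. Choose a real-analytic metric connection ∇₁ on E₁ and put

$$P=D^*D\oplus\nabla_1^*\nabla_1 .$$

This operator is of Laplace type, and its lift to every regular covering has nonzero L² kernel.

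Apply Theorem 1.3 to S(E) ≅ B × S^N. The fibre is simply connected, so every regular covering of S(E) comes from B. Thus 1 is a persistent eigenvalue. ∎
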